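# Total positivity in the Springer fibre of an arbitrary element

Claude

*Autonomous unpublished manuscript*

**Contents**

1. The cells of $\mathcal B_{g,\ge0}$.
2. Examples.
3. Partial flag manifolds.
4. The dominant component.
5. The other components.

## 1. The cells of $\mathcal B_{g,\ge0}$

**1.1.** Let $G$ be a connected reductive group over $\mathbb C$ with a pinning, and let $\mathcal B$ be its manifold of Borel subgroups. Lusztig [L94] defined a monoid $G_{\ge0}$ acting on a closed subset $\mathcal B_{\ge0}$ of $\mathcal B$, which is partitioned into cells $\mathcal B_{\ge0,v,w}$. For $g\in G_{\ge0}$ we study the fixed point set $\mathcal B_{g,\ge0}=\{B\in\mathcal B_{\ge0};\,g\in B\}$.

The main result of [L21] says that for unipotent $g$ this set is an explicit union of cells. It is then a regular CW complex by [GKL], and Bao and He [BH] proved that it is contractible. See [KP] for more on type $A$. For general $g$ the set need not be a union of cells. Lusztig conjectured in [L21, 1.20] that its intersection with each cell is either empty or a cell.

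We prove this conjecture, in all types and in a stronger form. We construct $q\in G$ and an explicit subcomplex $Y$ of $\mathcal B_{\ge0}$ such that
$$\mathcal B_{g,\ge0}=qYq^{-1},$$
and we show that the translates of the cells of $Y$ are exactly the nonempty intersections in the conjecture (Theorem 1.11). Thus $\mathcal B_{g,\ge0}$ is a regular CW complex with a known face poset. The same holds on every partial flag manifold (Theorem 3.3).

Bao and He also record a conjecture of Lusztig on contractibility for general $g$, and remark that it would follow from the conjectural Jordan decomposition of [HL]. The whole fixed point set need not be connected: for regular $g$ in the maximal torus of the pinning it is in bijection with the Weyl group. In §4 we prove, without using the conjecture of [HL], that a distinguished component is always contractible, on every partial flag manifold. In §5 we show that the other components can have the homotopy type of any finite connected complex, already for $SL_n$.

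The use of a positive basis follows [L21, 1.6]. The argument in 1.9 is modelled on the classical theory of nonnegative eigenvectors of reducible nonnegative matrices, due to Frobenius and Victory (see [Sc]). The passage from $g$ to $g_0$ in 1.5, and most of 1.6(a), appear in [HL, §2], which builds on [L94, 8.10].

Since the centre acts trivially on $\mathcal B$, we may and do assume that $G$ is semisimple and simply connected.

**1.2.** Write the pinning as $(T,B^\pm,x_i,y_i;\,i\in I)$, with $x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$. Let $U^\pm$ be the unipotent radical of $B^\pm$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of roots, with simple roots $\alpha_i$, root subgroups $U_\alpha$ and real root vectors $e_\alpha$. Let $W$ be the Weyl group, with simple reflections $s_i$, length $|w|$, Bruhat order $\le$ and longest element $w_I$.

For $J\subset I$ we have the parabolic subgroups $P_J^\pm\supset B^\pm$, their unipotent radicals $R_J^\pm$, and their common Levi subgroup $L_J$, with roots $\Phi_J$ and Weyl group $W_J$. Put $U_J^\pm=U^\pm\cap L_J$ and $\Phi_J^\pm=\Phi^\pm\cap\Phi_J$.

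We write $h\cdot B=hBh^{-1}$. Put $\dot s_i=y_i(1)x_i(-1)y_i(1)$ and $B_z=\dot z\cdot B^+$ for $z\in W$. For $v\le w$ the variety $\mathcal B_{v,w}=(B^-\cdot B_v)\cap(B^+\cdot B_w)$ is smooth and irreducible of dimension $|w|-|v|$. Put $\mathcal B_{\ge0,v,w}=\mathcal B_{v,w}\cap\mathcal B_{\ge0}$ and $\mathcal B_{>0}=\mathcal B_{\ge0,1,w_I}$. We use the following known facts.

(a) [L94] The monoid $G_{\ge0}$ is generated by $T_{>0}$ and the $x_i(a),y_i(a)$ with $a>0$. It is closed and equals $U^-_{\ge0}T_{>0}U^+_{\ge0}$. The set $\mathcal B_{\ge0}$ is $G_{\ge0}$-stable and is the closure of $\mathcal B_{>0}=U^-_{>0}\cdot B^+$.

(b) [MR] Let $w=s_{i_1}\cdots s_{i_m}$ be reduced. Each $v\le w$ is uniquely a product $\sigma_1\cdots\sigma_m$ with $\sigma_k\in\{1,s_{i_k}\}$ and $\sigma_1\cdots\sigma_{k-1}<\sigma_1\cdots\sigma_{k-1}s_{i_k}$ for all $k$. Put $g_k=\dot s_{i_k}$ if $\sigma_k\ne1$, and $g_k=y_{i_k}(a_k)$ otherwise. Then $(a_k)\mapsto g_1\cdots g_m\cdot B^+$ is a homeomorphism $\mathbb R_{>0}^{|w|-|v|}\to\mathcal B_{\ge0,v,w}$.

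(c) [R], [GKL] These cells make $\mathcal B_{\ge0}$ a regular CW complex. The closure order is inclusion of the intervals $[v,w]$.

**1.3.** We fix a $G$-module $V$ with a basis $\beta$ of weight vectors and an element $\eta\in\beta$, of weight $\lambda$, with the following properties.

(a) The $e_i$ and $f_i$ have nonnegative matrices. The stabilizer of $\mathbb C\eta$ is $B^+$, and $\lambda$ is regular dominant. Each $b\in\beta-\{\eta\}$ has weight $<\lambda$, satisfies $e_ib\ne0$ for some $i$, and occurs in $f_jb'$ for some $j\in I$, $b'\in\beta$.

If $G$ is simply laced, take an irreducible module with regular highest weight and its canonical basis (see [L94, §3]). In general, $G$ is the fixed point group of a diagram automorphism of a simply laced group, and each $e_i$ (resp. $f_i$) is the sum of the corresponding generators over an orbit [L94, §1]. We then restrict such a module from the larger group.

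Inequalities between operators are meant entrywise in $\beta$. Let $V_+=\sum_{b\in\beta}\mathbb R_{\ge0}b$. For $B=h\cdot B^+$ let $\xi_B$ span the line $\mathbb Ch\eta$. This embeds $\mathcal B$ in $\mathbb P(V)$. By 1.2(a), for $B\in\mathcal B_{\ge0}$ we can and do take $\xi_B\in V_+$.

**1.4.** For $B\in\mathcal B$ let $F(B)=\{z\in W;\,B_z\in\overline{T\cdot B}\}$. By [GS], this is the set of $z$ such that $\xi_B$ has a nonzero component of weight $z\lambda$, and every weight of $\xi_B$ lies in the convex hull of $F(B)\lambda$. By [TW, Theorem 7.1]:

(a) *If $B\in\mathcal B_{\ge0,v,w}$ then $F(B)=[v,w]$.*

Let $t\in T_{>0}$. The limit $\rho_t(B)=\lim_{n\to\infty}t^n\cdot B$ exists. Its line is spanned by the nonzero $t$-eigencomponent of $\xi_B$ with the largest eigenvalue. So $F(\rho_t(B))$ is the set of $z\in F(B)$ at which $(z\lambda)(t)$ is maximal. With (a) this gives:

(b) *$\rho_t$ maps each cell of $\mathcal B_{\ge0}$ into a single cell.*

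**1.5.** We now fix $g\in G_{\ge0}$ and write it as a product of generators as in 1.2(a). Let $J$ be the set of $i$ such that some $y_i(a)$ occurs, and $J'$ the set of $j$ such that some $x_j(a)$ occurs. These are the supports of the two Weyl group elements which index the cell of $G_{\ge0}$ containing $g$. Put
$$K=J\cap J',\qquad Q=P_J^+\cap P_{J'}^-,\qquad\Psi=\Phi_J^-\cup\Phi_{J'}^+.$$
The group $Q$ is connected and contains $g$. Its set of roots is $\Psi$, and its Lie algebra is generated by $\operatorname{Lie}T$, the $f_i$ ($i\in J$) and the $e_j$ ($j\in J'$). We have $Q=L_K\ltimes N$, where $N$ is unipotent with roots $\Psi-\Phi_K$.

Let $g_0$ be the image of $g$ in $L_K$. It is obtained by deleting the factors $x_i(a),y_i(a)$ with $i\notin K$. Expanding the exponentials, we find $\epsilon>0$ such that on $V$
$$g_0\ge\epsilon\Big(1+\sum_{i\in K}(e_i+f_i)\Big),\qquad g\ge g_0+\epsilon E,\qquad E=\sum_{i\in J-K}f_i+\sum_{j\in J'-K}e_j.\tag{a}$$

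**1.6.** Let $\Omega_K=U_K^-TU_K^+$. We show:

(a) *There exist $t\in T_{>0}$ and $\kappa\in L_K$ such that $g_0=\kappa t\kappa^{-1}$, $\alpha_i(t)>1$ for all $i\in K$, and both $\kappa$ and $\kappa^{-1}$ lie in $\Omega_K$.*

Let $V'$ be the $L_K$-module spanned by the $b\in\beta$ with weight in $\lambda-\sum_{i\in K}\mathbb N\alpha_i$. By 1.3(a) and 1.5(a), a power of $g_0$ has strictly positive matrix on $V'$. By Perron's theorem, $g_0|_{V'}$ has a simple eigenvalue $c>0$ which exceeds all the others in modulus. It has strictly positive right and left eigenvectors $\xi$ and $\varphi$, and $\mathbb Cg_0^n\eta\to\mathbb C\xi$.

By 1.2(a) for $L_K$, we have $g_0^n\in h_nT_{>0}U_K^+$ with $h_n\in U_K^-\cap G_{\ge0}$. After scaling $\xi$ we get $h_n\eta\to\xi$. The map $h\mapsto h\eta$ is a closed embedding of $U_K^-$, so $h_n$ converges to some $h\in U_K^-\cap G_{\ge0}$ with $h\eta=\xi$.

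Hence $g_0h=htx$ with $t\in T$ and $x\in U_K^+$. Since $g_0h\in G_{\ge0}$, we have $t\in T_{>0}$. Now $c=\lambda(t)$, and for $i\in K$ the number $(\lambda-\alpha_i)(t)$ is another eigenvalue on $V'$. So $\alpha_i(t)>1$. Therefore $tx=x'tx'^{-1}$ for some $x'\in U_K^+$, and we take $\kappa=hx'$.

Finally, let $\eta^*$ be the coordinate function of $\eta$. The form $\eta^*\circ\kappa^{-1}$ on $V'$ is a left eigenvector for $c$, hence a nonzero multiple of $\varphi$. So $\eta^*(\kappa^{-1}\eta)\ne0$, which means that $\kappa^{-1}\in\Omega_K$. This proves (a).

The element $t$ is uniquely determined by (a). If $K=\emptyset$, then $t=g_0$.

**1.7.** Let $M=Z_G(t)$. Its roots form the set $\Phi_t=\{\alpha;\,\alpha(t)=1\}$, and its Weyl group $W_t$ is the stabilizer of $t$ in $W$. Note that $\Phi_K\cap\Phi_t=\emptyset$.

Let $P_g$ be the parabolic subgroup whose Lie algebra is the sum of the generalized eigenspaces of $\operatorname{Ad}g$ with eigenvalue $\ge1$, as in [L21, 5.2]. In particular $P_t=MU_t^+$, where $U_t^+$ (resp. $U_t^-$) has the roots $\alpha$ with $\alpha(t)>1$ (resp. $\alpha(t)<1$). Put
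$$\Theta=\{\alpha\in\Psi;\ \alpha(t)\ge1\}.$$
Let $U_\Theta$ be the unipotent group with roots $\Theta$, and let $Q'=Q\cap U_t^-$. Multiplication identifies $Q'\times T\times U_\Theta$ with the open subset $\Omega$ of $Q$ which is the inverse image of $\Omega_K$.

Let $g=g_sg_u$ be the Jordan decomposition. The semisimple element $g_s\in Q$ has image $g_0$ in $L_K$, so it is $N$-conjugate to $g_0$. Thus
$$g=r\,tu\,r^{-1},\qquad g_s=rtr^{-1},\qquad\text{with } r\in N\kappa,\ u\in N\cap M\subset U_\Theta.$$
By 1.6(a), both $r$ and $r^{-1}$ lie in $\Omega$. We define $q\in Q'$ by $r\in qTU_\Theta$. Then

(a) *$q^{-1}gq\in tU_\Theta$, and $q$ is the unique element of $U_t^-$ with $q\cdot P_t=P_g$.*

Since $g_0^n\in U_K^-T_{>0}U_K^+$, we can write $g^n=q_n\tau_nu_n$ with $q_n\in Q'$, $\tau_n\in T_{>0}$, $u_n\in U_\Theta$. We show:

(b) *$q_n\to q$.*

Write $r^{-1}\in aTU_\Theta$ with $a\in Q'$, and put $a_n=(tu)^na(tu)^{-n}\in Q'$. All eigenvalues of $\operatorname{Ad}(tu)$ on $\operatorname{Lie}Q'$ lie in $(0,1)$, so $a_n\to1$. We have $g^n\in ra_nTU_\Theta$. So $q_n$ is the $Q'$-component of $ra_n$, and (b) follows.

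**1.8.** Define
$$Y=\{B\in\mathcal B_{\ge0};\ t\in B,\ U_\Theta\subset B\}.$$
We show:

(a) *$q\cdot Y\subset\mathcal B_{g,\ge0}$.*

Let $B\in Y$. By 1.7(a) we have $g\in q\cdot B$. Since $\tau_nu_n\tau_n^{-1}\in U_\Theta\subset B$, we have
$$q_n\cdot B=g^n\tau_n^{-1}\cdot B\in\mathcal B_{\ge0}.$$
By 1.7(b), $q\cdot B\in\mathcal B_{\ge0}$. This proves (a).

**1.9.** We show the converse:

(a) *If $B\in\mathcal B_{g,\ge0}$, then $\rho_t(B)\in Y$ and $B=q\cdot\rho_t(B)$.*

Let $\xi=\xi_B\in V_+$, so that $g\xi=c\xi$ with $c>0$. Let $S\subset\beta$ be the support of $\xi$. We write $V_S$ for the span of $S$, and similarly for other subsets of $\beta$. By 1.5(a), the vectors $f_i\xi$ ($i\in J$) and $e_j\xi$ ($j\in J'$) lie in $V_S$. No cancellation can occur, so

(b) *$V_S$ is a $Q$-submodule of $V$.*

In the rest of the proof all operators are restricted to $V_S$. Let $c'$ be the largest eigenvalue of $t$. Let $S'=\{b\in S;\,tb=c'b\}$, and let $p:V_S\to V_{S'}$ be the coordinate projection. For $\alpha\in\Psi$ we have

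(c) *$e_\alpha p=0$ if $\alpha(t)>1$, and $pe_\alpha=0$ if $\alpha(t)<1$.*

Put
$$\Pi=\kappa p\kappa^{-1}=\lim_{n\to\infty}c'^{-n}g_0^n.$$
Then $\Pi\ge0$ and $\Pi g_0=c'\Pi$. Since $\kappa^{\pm1}\in\Omega_K$, (c) shows that each of $p\kappa p$ and $p\kappa^{-1}p$ acts on $V_{S'}$ as an element of $T$. Hence their product $p\Pi p$ is invertible on $V_{S'}$. It follows that the set $S_0=\{b\in S;\,\Pi b=0\}$ is disjoint from $S'$, and that $\Pi\xi\ne0$.

Now
$$c\,\Pi\xi=\Pi g\xi=c'\,\Pi\xi+\Pi(g-g_0)\xi.$$
The last term lies in $V_+$, so $c\ge c'$. On the other hand $c$ is an eigenvalue of $g_s=rtr^{-1}$ on $V_S$, so $c\le c'$. Thus $c=c'$, and $\Pi E\xi=0$ by 1.5(a). By positivity, each summand of $E$ maps $V_S$ into $V_{S_0}$.

For $b\in S_0$ we have $\Pi g_0b=0$. By 1.5(a) and positivity, $V_{S_0}$ is therefore stable under $e_i,f_i$ for $i\in K$. So $V_{S_0}$ is a $Q$-submodule, and the summands of $E$ act as zero on $V_S/V_{S_0}$. They generate $\operatorname{Lie}N$ as an ideal of $\operatorname{Lie}Q$. Hence $e_\alpha V_S\subset V_{S_0}$ for all $\alpha\in\Psi-\Phi_K$. In particular, for $\alpha\in\Psi\cap\Phi_t$,
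$$e_\alpha p\xi\in V_{S'}\cap V_{S_0}=0.$$
Together with (c), this shows that $U_\Theta$ fixes $p\xi$. As $p\xi$ spans the line of $\rho_t(B)\in\mathcal B_{\ge0}$, we get $\rho_t(B)\in Y$.

Finally, $g_s\xi=c\xi$ gives $r^{-1}\xi\in V_{S'}$. Since $V_{S'}$ is stable under $TU_\Theta$, also $q^{-1}\xi\in V_{S'}$. By (c) we have $pq^{-1}=p$. So $q^{-1}\xi=p\xi$, and (a) is proved.

**1.10.** Define
$$Z_g=\{(v,w);\ v\le w,\ \ [v,w]\subset W_tv,\ \ \Theta\subset z\Phi^+\text{ for all }z\in[v,w]\}.$$
We show:

(a) *Let $(v,w)\in Z_g$ and $B\in\mathcal B_{\ge0,v,w}$. Then $t\in B$, and $B=\nu\cdot B_v=\nu'\cdot B_w$ for some $\nu\in R_{J'}^-\cap M$ and $\nu'\in R_J^+\cap M$.*

The value $(z\lambda)(t)$ is constant on $[v,w]$. By 1.4, $\xi_B$ is an eigenvector of $t$, so $t\in B$.

Write $B=\nu y\cdot B_v$ with $\nu\in R_{J'}^-$ and $y\in U_{J'}^-$. A central cocharacter of $L_{J'}$ which contracts $R_{J'}^-$ shows that $B'=y\cdot B_v$ lies in $\overline{T\cdot B}$. Hence $F(B')\subset[v,w]\cap W_{J'}v$.

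Let $\sigma v\in F(B')$. Then $\sigma$ lies in $W_{J'}\cap W_t$, which is the Weyl group of $\Phi'=\Phi_{J'}\cap\Phi_t$. Since $\Phi'\cap\Phi^+\subset\Theta$, both $v\Phi^+$ and $\sigma v\Phi^+$ meet $\Phi'$ in $\Phi'\cap\Phi^+$. So $\sigma=1$. Thus $F(B')=\{v\}$, whence $B'=B_v$ and $B=\nu\cdot B_v$.

We can choose $\nu$ in $R_{J'}^-\cap\dot vU^-\dot v^{-1}$. It is then unique, so it commutes with $t$. The existence of $\nu'$ is proved in the same way, with the signs reversed and $J,w$ in place of $J',v$. This proves (a).

We show:

(b) *$Y=\bigsqcup_{(v,w)\in Z_g}\mathcal B_{\ge0,v,w}$.*

Let $B\in Y\cap\mathcal B_{\ge0,v,w}$. The condition $U_\Theta\subset B$ is closed and $T$-stable, so 1.4(a) gives $\Theta\subset z\Phi^+$ for $z\in[v,w]$. Also $(z\lambda)(t)$ is constant on $[v,w]$. As $\lambda$ is regular, any covering pair $z,s_\alpha z$ in $[v,w]$ has $\alpha(t)=1$. Hence $(v,w)\in Z_g$.

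Conversely, let $(v,w)\in Z_g$, $B\in\mathcal B_{\ge0,v,w}$ and $\alpha\in\Theta$. By (a), it is enough to prove that $e_\alpha\xi_B=0$. Suppose that $\alpha\in\Phi_{J'}^+$. Then $U_\alpha$ lies in $B^+$, normalizes $R_{J'}^-$ and fixes $B_v$. By (a), $U_\alpha\cdot B\subset\mathcal B_{v,w}$. For $\alpha\in\Phi_J^-$ we reach the same conclusion using $\nu'$.

The cell $\mathcal B_{\ge0,v,w}$ is closed in the manifold $\mathcal B_{v,w}(\mathbb R)$. It is also open, by 1.2(b) and invariance of domain. So it contains the path $\exp(ae_\alpha)\cdot B$, $a\in\mathbb R$. By continuity, $\exp(ae_\alpha)\xi_B\in V_+$ for all real $a$.

Let $\xi_\mu$ be the weight components of $\xi_B$. If $e_\alpha\xi_B\ne0$, choose $\mu$ with $e_\alpha\xi_\mu\ne0$ and $e_\alpha\xi_{\mu-k\alpha}=0$ for all $k\ge1$. The component of weight $\mu+\alpha$ of $\exp(ae_\alpha)\xi_B$ is then $\xi_{\mu+\alpha}+ae_\alpha\xi_\mu$. This cannot lie in $V_+$ for all real $a$. This proves (b).

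For $(v,w)\in Z_g$, let $v^*$ be the shortest element of $W_{J'}v$ and let $w^*$ be the longest element of $W_Jw$. We can now state the main result.

**Theorem 1.11.** *Let $g\in G_{\ge0}$.*

(i) *The map $B\mapsto q\cdot B$ is a homeomorphism from the subcomplex $Y=\bigsqcup_{(v,w)\in Z_g}\mathcal B_{\ge0,v,w}$ onto $\mathcal B_{g,\ge0}$. Its inverse is $\rho_t$.*

(ii) *The map $(v,w)\mapsto(v^*,w^*)$ is injective on $Z_g$. For $(v,w)\in Z_g$ we have*
$$\mathcal B_{g,\ge0}\cap\mathcal B_{\ge0,v^*,w^*}=q\cdot\mathcal B_{\ge0,v,w}\cong\mathbb R_{>0}^{|w|-|v|}.$$
*The remaining cells of $\mathcal B_{\ge0}$ contain no fixed point of $g$.*

Part (i) follows from 1.8(a), 1.9(a) and 1.10(b).

Let $(v,w)\in Z_g$ and $B\in q\cdot\mathcal B_{\ge0,v,w}$. Let $\mathcal B_{\ge0,v',w'}$ be the cell containing $B$. Since $q\in P_{J'}^-\cap P_J^+$, we have $v'\in W_{J'}v$ and $w'\in W_Jw$.

Suppose that $s_iw'>w'$ for some $i\in J$. A power of $f_i$ carries the basis vector of weight $w'\lambda$ to a nonzero vector of weight $s_iw'\lambda$. By 1.9(b) we get $s_iw'\in F(B)=[v',w']$, a contradiction. So $w'=w^*$, and similarly $v'=v^*$.

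Thus $q\cdot\mathcal B_{\ge0,v,w}\subset\mathcal B_{\ge0,v^*,w^*}$. By (i) and 1.4(b), $\rho_t$ maps the whole cell $\mathcal B_{\ge0,v^*,w^*}$ into $\mathcal B_{\ge0,v,w}$. So $(v^*,w^*)$ determines $(v,w)$, and (ii) follows. The theorem is proved.

Using 1.2(c) we obtain:

**Corollary 1.12.** *The conjecture in [L21, 1.20] holds. The nonempty sets $\mathcal B_{g,\ge0}\cap\mathcal B_{\ge0,v,w}$ are the cells of a regular CW structure on $\mathcal B_{g,\ge0}$. Its face poset is $Z_g$, ordered by inclusion of intervals. It depends only on $J$, $J'$ and the signs of the numbers $\log\alpha(t)$, $\alpha\in\Phi$.*

For unipotent $g$ we have $K=\emptyset$, $t=q=1$ and $\Theta=\Psi$, and we recover [L21, 1.16].

**1.13.** The following was expected in [L21, 1.19].

(a) *If $g\in G_{\ge0}$ lies in some $B\in\mathcal B_{>0}$, then $g$ is semisimple.*

Indeed $F(B)=W$, so $F(\rho_t(B))$ is stable under left multiplication by $W_t$. A root $\alpha$ cannot lie in both $z\Phi^+$ and $s_\alpha z\Phi^+$. Since $\rho_t(B)\in Y$, we get $\Theta\cap\Phi_t=\emptyset$. Hence $u=1$ in 1.7.

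## 2. Examples

**2.1.** Let $G=SL_3(\mathbb C)$ and
$$g=\begin{pmatrix}a&0&0\\1&b&1\\0&0&a\end{pmatrix},\qquad a>b>0,\quad a^2b=1.$$
Here $J=\{1\}$, $J'=\{2\}$, $t=\operatorname{diag}(a,b,a)$, $\Theta=\emptyset$ and $W_t=\{1,w_I\}$. We have $q=y_1(c)x_2(c)$ with $c=(a-b)^{-1}$.

The set $Z_g$ consists of the six pairs $(z,z)$ together with $(s_1,s_1s_2)$ and $(s_2,s_2s_1)$. So $\mathcal B_{g,\ge0}$ is the disjoint union of two points and two closed segments. For the last pair $(v^*,w^*)=(1,w_I)$. The interior of the corresponding segment is the fixed point set of $g$ in the three-dimensional cell $\mathcal B_{>0}$.

**2.2.** Let $G$ be of type $D_4$, with $I=\{0,1,2,3\}$ and central node $0$. Let $g=t\in T_{>0}$ satisfy $\alpha_0(t)=1/4$ and $\alpha_i(t)=2$ for $i\ne0$. The positive roots in $\Phi_t$ are the three orthogonal roots $\gamma_k=\alpha_0+\alpha_i+\alpha_j$, where $\{i,j,k\}=\{1,2,3\}$. The elements of $W_t$ other than $1$ are
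$$s_{\gamma_k}=s_is_js_0s_is_j,\qquad s_{\gamma_i}s_{\gamma_j}=s_ks_0s_is_js_0s_k,\qquad s_{\gamma_1}s_{\gamma_2}s_{\gamma_3}=w_Is_0,$$
of lengths $5$, $6$ and $11$. So the only nontrivial Bruhat intervals contained in $W_t$ are the six intervals $[s_{\gamma_i},s_{\gamma_i}s_{\gamma_j}]$. They form a hexagon. Thus one connected component of $\mathcal B_{t,\ge0}$ is a circle.

## 3. Partial flag manifolds

**3.1.** Let $H\subset I$. Let $\mathcal P_H$ be the variety of conjugates of $P_H^+$, and let $\pi_H:\mathcal B\to\mathcal P_H$ be the projection. The set $\mathcal P_{H,\ge0}=\pi_H(\mathcal B_{\ge0})$ is a regular CW complex whose cells are the $\pi_H(\mathcal B_{\ge0,v,w})$ with $v\le w$ and $w$ shortest in $wW_H$; see [R], [GKL]. Moreover:

(a) *$\pi_H$ maps every cell of $\mathcal B_{\ge0}$ onto a cell.*

To see this, apply 1.2(b) to a reduced word for the shortest element of $wW_H$ followed by letters in $H$. The factors $g_k$ belonging to these last letters lie in $P_H^+$ and can be dropped.

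**3.2.** Put $\mathcal P_{H,g,\ge0}=\{P\in\mathcal P_{H,\ge0};\,g\in P\}$. By 1.7, the eigenvalues of $g$ on $V$ are real and positive. So for any $B\in\mathcal B$ the sequence $g^n\cdot B$ converges, and its limit is fixed by $g$. Hence:

(a) *A nonempty closed $g$-stable subset of $\mathcal B$ contains a fixed point of $g$.*

Applying this to $\pi_H^{-1}(P)\cap\mathcal B_{\ge0}$, we see that $\mathcal P_{H,g,\ge0}=\pi_H(\mathcal B_{g,\ge0})$.

**Theorem 3.3.** *The set $\pi_H(Y)$ is a subcomplex of $\mathcal P_{H,\ge0}$, and $\mathcal P_{H,g,\ge0}=q\cdot\pi_H(Y)$. The nonempty intersections of $\mathcal P_{H,g,\ge0}$ with the cells of $\mathcal P_{H,\ge0}$ are exactly the sets $q\cdot C$, where $C$ is a cell of $\pi_H(Y)$. They are therefore the cells of a regular CW structure.*

The first sentence follows from 1.11(i), 3.1(a) and 3.2. By 1.11(ii) and 3.1(a), each $q\cdot C$ lies in a single cell of $\mathcal P_{H,\ge0}$. The map $P\mapsto\lim t^n\cdot P$ sends $q\cdot C$ onto $C$. By 1.4(b) and 3.1(a), it sends each cell into a single cell. So for distinct $C$ the sets $q\cdot C$ lie in distinct cells. The theorem is proved.

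## 4. The dominant component

**4.1.** Define
$$\mathcal D_{H,g}=\{P\in\mathcal P_{H,g,\ge0};\ P\cap P_g\text{ contains a Borel subgroup}\}.$$
For $H=\emptyset$ the condition is $B\subset P_g$. For unipotent $g$ we have $P_g=G$, so $\mathcal D_{H,g}$ is all of $\mathcal P_{H,g,\ge0}$.

The set $\pi_H(\{B;\,B\subset P_g\})$ is an orbit of $Z_G(g_s)$, hence a connected component of the fixed point set of $g_s$ on $\mathcal P_H$. So $\mathcal D_{H,g}$ is open and closed in $\mathcal P_{H,g,\ge0}$.

We shall use Smale's theorem [Sm] in the following form, which combines it with triangulability and Whitehead's theorem.

(a) *A continuous semialgebraic surjection between compact semialgebraic sets, all of whose fibres are contractible, is a homotopy equivalence.*

**4.2.** Let $X=\{B\in Y;\,B\subset P_t\}$. We show:

(a) *$\mathcal D_{H,g}=q\cdot\pi_H(X)$.*

The inclusion $\supset$ follows from 1.11 and 1.7(a). Conversely, let $P\in\mathcal D_{H,g}$ and put $P'=q^{-1}\cdot P\in\pi_H(Y)$. Then $P'\cap P_t$ contains a Borel subgroup, so $P'$ contains $t$ and $U_t^+$.

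Choose $B'\in\mathcal B_{\ge0}$ inside $P'$. By 1.2(a) there are $h_m\to1$ in $G$ with $h_m\cdot B'\in\mathcal B_{>0}$. For large $m$ we have $h_m\in U_t^-l_mU_t^+$, with $l_m\in M$ and $l_m\to1$. Since $F(h_m\cdot B')=W$, it follows from 1.4 that $\rho_t(h_m\cdot B')\subset P_t$. The image of $\rho_t(h_m\cdot B')$ in $\mathcal P_H$ is $l_m\cdot P'$. Passing to a limit point, we obtain $B''\in\mathcal B_{\ge0}$ with $B''\subset P'\cap P_t$.

With the notation of 1.7, $g^n\tau_n^{-1}\cdot B''$ belongs to $\mathcal B_{\ge0}$ and is contained in $(q_n\cdot P')\cap(q_n\cdot P_t)$. Passing to a limit point again, we see that $\{B\in\mathcal B_{\ge0};\,B\subset P\cap P_g\}$ is nonempty. By 3.2(a) it contains a fixed point $B$ of $g$. Then $q^{-1}\cdot B$ belongs to $X$ and is contained in $P'$. This proves (a).

**4.3.** A *line of type $i$* is a fibre $\ell$ of $\pi_{\{i\}}$. We show:

(a) *If $\ell\cap\mathcal B_{\ge0}$ is nonempty, it is a point or a closed arc. If it meets $B^-\cdot B_v$, where $vs_i>v$, then it contains the point of $\ell$ lying in $B^-\cdot B_{vs_i}$.*

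There is $w<ws_i$ such that one point $B_*$ of $\ell$ lies in $B^+\cdot B_w$ and the others lie in $B^+\cdot B_{ws_i}$. Apply 1.2(b) to a reduced word for $w$ followed by $i$. If a point of $\ell-\{B_*\}$ lies in $\mathcal B_{\ge0}$, then dropping its last factor shows that $B_*\in\mathcal B_{\ge0,v',w}$ with $v's_i>v'$.

So in any case $B_*$ lies in some cell $\mathcal B_{\ge0,v',w}$. Write $B_*=h\cdot B^+$ as in 1.2(b). If $v's_i<v'$, then $\ell\cap\mathcal B_{\ge0}=\{B_*\}$. If $v's_i>v'$, the intersection consists of the points $hy_i(a)\cdot B^+\in B^-\cdot B_{v'}$, $a\ge0$, and the point $h\dot s_i\cdot B^+\in B^-\cdot B_{v's_i}$. This proves (a).

**4.4.** Let $\Theta'=\Theta\cup\{\alpha\in\Phi;\,\alpha(t)>1\}$, and let $U'$ be the group generated by the $U_\alpha$, $\alpha\in\Theta'$. Then $X=\{B\in\mathcal B_{\ge0};\,U'\subset B\}$. The set
$$\Phi^\sharp=\{\alpha;\,\alpha(t)>1\}\ \cup\ \big(\Phi_t\cap(\Phi_{J'}^+\cup(\Phi^--\Phi_{J'}))\big)$$
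is a positive system. Let $B^\sharp\supset T$ be the corresponding Borel subgroup. Since $\Phi_J\cap\Phi_{J'}\cap\Phi_t=\emptyset$, we have
$$\Theta'\subset\Phi^\sharp,\qquad\Phi^\sharp-\Theta'\subset\Phi^-,\qquad R_{J'}^-\cap M\subset B^-\cap B^\sharp.$$
In particular $U'$ is unipotent and $B^\sharp\in X$. We show:

(a) *For every $H\subset I$ and $P\in\pi_H(X)$, the set $X\cap\pi_H^{-1}(P)$ is contractible.*

List $W$ as $v_1,v_2,\dots$ in order of nonincreasing length. Let $C_k$ be the closed set $\bigcup_{j\le k}B^-\cdot B_{v_j}$, and put $X_k=X\cap\pi_H^{-1}(P)\cap C_k$, with $X_0=\emptyset$.

Let $\ell$ be a line of type $i\in H$ which meets $X_k$. Then $\ell\subset\pi_H^{-1}(P)$, and $U'$ stabilizes $\ell$. The fixed point set of $U'$ on $\ell$ is a point or all of $\ell$, and the same is true of $\ell\cap C_k$. By 4.3(a), $\ell\cap X_k$ is a point or an arc. So by 4.1(a):

(b) *For $i\in H$, the map $X_k\to\pi_{\{i\}}(X_k)$ is a homotopy equivalence.*

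Suppose that $X_k\ne X_{k-1}$, and put $v=v_k$. Let $B\in X_k-X_{k-1}$. Since $B_v\in\overline{T\cdot B}$, we have $\Theta'\subset v\Phi^+$. By 1.10(a), $B=\nu\cdot B_v$ with $\nu\in B^-\cap B^\sharp$. There are two cases, depending only on $v$.

*Case 1: $\gamma=v\alpha_i\notin\Phi^\sharp$ for some $i\in H$.* Then $-\gamma\in\Phi^\sharp-\Theta'\subset\Phi^-$. So $vs_i>v$ and $U_{-\gamma}\subset B^-\cap B^\sharp$. The line of type $i$ through $B$ is
$$\ell=(\nu U_{-\gamma}\cdot B_v)\cup\{B'\},\qquad B'=\nu\cdot B_{vs_i}.$$
Thus $B'$ is the only point of $\ell$ in $B^-\cdot B_{vs_i}$, and also the only point of $\ell$ in $B^\sharp\cdot B_{vs_i}$. The first property gives $B'\in\mathcal B_{\ge0}$, by 4.3(a). The second shows that $U'\subset B^\sharp$ fixes $B'$. So $B'\in X_{k-1}$.

It follows that $\pi_{\{i\}}(X_{k-1})=\pi_{\{i\}}(X_k)$. By (b), the inclusion $X_{k-1}\subset X_k$ is a homotopy equivalence.

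*Case 2: $v\alpha_i\in\Phi^\sharp$ for all $i\in H$.* Let $U_P$ be the unipotent radical of $P$. Then $B=(P\cap B^\sharp)U_P$. Indeed, conjugation by $\nu^{-1}\in B^\sharp$ reduces this to the case $B=B_v$, where we compare roots. So this case arises for at most one point $B$, and hence for at most one $k$.

The first nonempty $X_k$ cannot come from Case 1, so it is a point. All later changes come from Case 1. This proves (a).

**Theorem 4.5.** *For every $g\in G_{\ge0}$ and $H\subset I$, the set $\mathcal D_{H,g}$ is a contractible connected component of $\mathcal P_{H,g,\ge0}$. In particular, $\mathcal P_{H,g,\ge0}$ is contractible when $g$ is unipotent.*

Taking $H=I$ in 4.4(a) shows that $X$ is contractible. For general $H$, 4.4(a) and 4.1(a) show that $X\to\pi_H(X)$ is a homotopy equivalence. The theorem now follows from 4.2(a) and 4.1.

When $g$ is unipotent and $H=\emptyset$, this is the theorem of [BH], proved there by discrete Morse theory.

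## 5. The other components

**5.1.** Let $g=t\in T_{>0}$, so that $q=1$ and $\Theta=\emptyset$. Each component of the fixed point set of $t$ on $\mathcal B$ is a flag manifold of $M$. Its $T$-fixed points form a coset $W_tz$, and the $B^\pm$-orbits meet it in $(B^\pm\cap M)$-orbits. In this way the coset acquires a Bruhat order $\le_M$ and a length function $|\cdot|_M$. Put $\delta(w)=|w|-|w|_M$. We show:

(a) *For $v,w$ in one coset, $(v,w)\in Z_t$ if and only if $v\le_Mw$ and $\delta(v)=\delta(w)$. In that case $[v,w]$ coincides with the interval for $\le_M$.*

By 1.4, $(v,w)\in Z_t$ exactly when $\mathcal B_{v,w}$ is nonempty and fixed pointwise by $t$. The fixed point set of $t$ in $\mathcal B_{v,w}$ is the analogous variety for $M$. It is nonempty exactly when $v\le_Mw$, and then has dimension $|w|_M-|v|_M$. Since $\mathcal B_{v,w}$ is irreducible, the first assertion follows. The second follows by taking the $T$-fixed points in the closure.

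**5.2.** We now encode systems of Boolean clauses in $\mathcal B_{t,\ge0}$ for $SL_n$. The use of wires and gates is borrowed from the usual planar reductions in complexity theory.

A *box* is a pair $(A,A')$ of finite nonempty subsets of $\mathbb R$ of the same size. We picture it as the smallest rectangle containing $A\times A'$. A *state* of the box is a bijection $A\to A'$, drawn as a set of dots.

Take a family of boxes of total size $n$, no two of which share an abscissa or an ordinate. A choice of state for every box is an element of $S_n$, with abscissae as positions and ordinates as values. Choose $t\in T_{>0}\subset SL_n$ so that two diagonal entries are equal exactly when the corresponding ordinates belong to the same box.

The states then form a coset $W_tz$, and $\le_M$ is the product of the Bruhat orders of the boxes. We have $\delta=\sum\delta_{cc'}$, where $\delta_{cc'}$ counts the inversions between the dots of two distinct boxes $c,c'$. A Bruhat cover within the coset exchanges two dots of one box which span a rectangle containing no other dot. It therefore changes no $\delta_{cc'}$. So each $\delta_{cc'}$ is constant on the vertices of any connected component of $\mathcal B_{t,\ge0}$ coming from this coset.

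We allow two boxes to be placed only in the following ways.

(i) They are disjoint, or they have size $2$ and cross like a plus sign. Then $\delta_{cc'}$ does not depend on the state.

(ii) They are *linked*. This means that we start with two rectangles lying in opposite quadrants at a common corner, and make them overlap slightly. Only one pair of abscissae and one pair of ordinates change order. So $\delta_{cc'}$ takes one value if both boxes have a dot at the linked corner, and a single other value in all remaining states.

Let $\mathcal S$ be the set of states in which every link has at least one vacant corner. This is a level set of the family $(\delta_{cc'})$. Hence the union $Y_{\mathcal S}$ of the cells with vertices in $\mathcal S$ is open and closed in $\mathcal B_{t,\ge0}$.

**5.3.** We use two kinds of pieces. For a variable $b$ we write $\bar b=1-b$, and we read the value $1$ as "true".

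A *switch* is a box of size $2$. Its state is a variable $b\in\{0,1\}$, with $b=0$ for the identity. Its SW and NE corners are vacant when $b$ holds. Its NW and SE corners are vacant when $\bar b$ holds.

A *gate* is a box of size $3$ with a box of size $1$ linked to its NW corner. Its allowed states are $123,213,132,231$. They form a Bruhat interval, which we identify with the pairs $(a,a')=(0,0),(1,0),(0,1),(1,1)$. Its SW, NE and SE corners are vacant under the conditions $a$, $a'$ and $\bar a\vee\bar a'$ respectively.

For a configuration of switches and gates with $d$ variables in all, $\mathcal S\subset\{0,1\}^d$ is the solution set of a system of clauses. Each link between two pieces contributes one clause, the disjunction of its two vacancy conditions. By 5.1(a), the cells of $Y_{\mathcal S}$ correspond to the faces of the cube $[0,1]^d$ having all their vertices in $\mathcal S$. A regular CW complex is determined by its face poset. Hence:

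(a) *$Y_{\mathcal S}$ is homeomorphic to the set of points of $[0,1]^d$ at which each clause has a literal equal to $1$.*

Suppose that no clause contains both $b$ and $\bar b$. To *eliminate* $b$, replace the clauses $b\vee A_k$ and $\bar b\vee A'_l$ by all the clauses $A_k\vee A'_l$. Forgetting the coordinate $b$ maps the set in (a) onto the analogous set for the new system. The fibres are $\{0\}$, $\{1\}$ or $[0,1]$. By 4.1(a):

(b) *Elimination of a variable preserves the homotopy type.*

**5.4.** Place finitely many switches and gates far apart, and choose disjoint pairs among their unused corners. We join the two corners of each pair by a *wire*, as follows.

Draw a simple path of horizontal and vertical segments between them. It should begin and end by prolonging a side of the relevant box, and otherwise avoid all boxes. Different paths should meet only transversally, away from their vertices.

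Along each segment place a thin switch having that segment as a side. We require that at each vertex of the path, including its ends, the two adjacent rectangles lie in opposite quadrants. At a turn this means that both lie on the outer side. At a vertex where the path goes straight on, it means that they lie on different sides. By inserting vertices of the second kind, the requirement can always be met.

Now enlarge the rectangles slightly and generically. Consecutive ones become linked, and all other pairs of boxes, apart from those forming a gate, are as in 5.2(i).

Each switch of a wire is linked at two adjacent corners. So its variable occurs in one clause as $b$ and in another as $\bar b$. Eliminating these variables leaves one clause for the wire, namely the disjunction of the vacancy conditions at its two ends.

**Theorem 5.5.** *Let $\Delta$ be a finite connected simplicial complex. There exist $n$ and $t\in T_{>0}\subset SL_n(\mathbb C)$ such that some connected component of $\mathcal B_{t,\ge0}$ is homotopy equivalent to $\Delta$.*

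We may assume that $\Delta$ has an edge. After barycentric subdivision, $\Delta$ has vertices $1,\dots,m$ with $m\ge3$, and its simplices are exactly the sets of pairwise adjacent vertices.

Take $m-2$ gates and join each to the next by a wire. This leaves $m$ unused corners. Take also switches $b_{i,j}$ for $1\le i,j\le m$, and add the following wires:

- from the $i$-th unused corner of the gates to the SW corner of $b_{i,1}$;
- from the SE corner of $b_{i,j}$ to the SW corner of $b_{i,j+1}$, for $j<m$;
- from the NW corner of $b_{i,j}$ to the NW corner of $b_{j,i}$, for each pair of distinct nonadjacent vertices $i,j$.

First eliminate the variables of the wires. Next eliminate those of the gates; for each gate this merges its three clauses into one. We are left with the clauses
$$b_{1,1}\vee\dots\vee b_{m,1},\qquad\bar b_{i,j}\vee b_{i,j+1},\qquad\bar b_{i,j}\vee\bar b_{j,i}\quad(i,j\text{ nonadjacent}).$$
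Finally, for each $i$, eliminate $b_{i,m},\dots,b_{i,2}$ in this order, and write $b_i=b_{i,1}$. By 5.3, $Y_{\mathcal S}$ is homotopy equivalent to
$$\{b\in[0,1]^m;\ \max_ib_i=1,\ \ b_ib_j=0\text{ for distinct nonadjacent }i,j\}.$$
Radial projection onto the standard simplex identifies this set with $\Delta$. In particular $Y_{\mathcal S}$ is connected, so it is a connected component of $\mathcal B_{t,\ge0}$. The theorem is proved.
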